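\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SD}{\mathfrak{S}_0}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\codim}{codim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Semidualizing modules of toric rings arising from posets or graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
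Sather-Wagstaff asked whether the number of semidualizing modules of a local ring is a power of $2$. We answer this affirmatively, and list the modules, for
(i) all Hibi rings,
(ii) the stable set rings of all perfect graphs, and
(iii) the edge rings of all bipartite graphs.
We also prove that a normal toric ring with class group $\ZZ^r$ has at most $2^r$ semidualizing modules. This bound is sharp, and it answers the question for all such rings with $r\le 2$. The proofs attach to each divisor class a divisor of the adjoint polynomial of the underlying cone.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A finitely generated module $C$ over a commutative Noetherian ring $R$ is \textit{semidualizing} if the natural map $R\to\Hom_R(C,C)$ is bijective and $\Ext^i_R(C,C)=0$ for all $i>0$. The notion goes back to Foxby (\cite{Fox}). The \textit{trivial} examples are $R$ and a canonical module $\omega_R$. Let $\SD(R)$ be the set of isomorphism classes of semidualizing modules. For a local ring this set is finite (\cite{NS}), and Sather-Wagstaff asked whether its cardinality is a power of $2$ (\cite[Question 4.13]{SW}). We study this question for normal toric rings.

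\subsection*{Semidualizing modules and class groups}
For a normal domain, $\SD(R)$ is a subset of the class group $\Cl(R)$. This inclusion was used to determine $\SD(R)$ for determinantal rings in \cite{SW}. Sather-Wagstaff, Se and Spiroff then treated ladder determinantal rings, first for $2$-minors (\cite{SSS1}) and later for minors of any size (\cite{SSS2}). Certain invariant rings and numerical semigroup rings are studied in \cite{San} and \cite{CGK}.

\subsection*{Toric rings of posets and graphs}
Ladder determinantal rings of $2$-minors are Hibi rings of planar distributive lattices, so \cite{SSS1} is the closest earlier work. The class groups of general Hibi rings were computed by Hashimoto, Hibi and Noma (\cite{HHN}). Those of stable set rings of perfect graphs and of normal edge rings were computed by Higashitani and Matsushita (\cite{HM}). All these groups are torsionfree. It therefore suffices to locate the semidualizing classes in $\Cl(R)\otimes\RR$.

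\subsection*{Adjoint polynomials}
Warren introduced the adjoint polynomial of a cone in order to construct barycentric coordinates on polytopes (\cite{W}). The rational functions that we attach to divisors are linear combinations of his coordinates. For the cone of a bipartite graph, the adjoint is the numerator of Greene's rational function, up to signs of variables (\cite{BFLR}). Its factorization along a separating edge is due to Boussicault and F\'eray (\cite{BF}).

\subsection{Results}

Let $\kk$ be any field. In each of three families, we associate to the ring $R$ some subrings $R_1,\dots,R_l$ of the same kind, called its \textit{pieces}.
\begin{itemize}
\item[(i)] Let $R$ be the Hibi ring of a finite poset $\Pi$. Write $\Pi=\Pi_1\oplus\dots\oplus\Pi_l$ as an ordinal sum of as many non-empty posets as possible. The pieces are the Hibi rings of the $\Pi_j$.
\item[(ii)] Let $R$ be the stable set ring of a perfect graph $G$. Let $G_1,\dots,G_l$ be the subgraphs of $G$ induced on the connected components of its complement. The pieces are the stable set rings of the $G_j$.
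\item[(iii)] Let $R$ be the edge ring of a bipartite graph $G$ without isolated vertices. Split $G$ into connected components. Then split repeatedly at a vertex or an edge whose vertices disconnect the graph, keeping that vertex or edge on both sides. The pieces are the edge rings of the graphs $G_1,\dots,G_l$ left at the end.
\end{itemize}

Our first theorem lists all semidualizing modules of these rings.

\begin{thm}[See Theorems~\ref{thm:hibi}, \ref{thm:stab} and \ref{thm:edge}]\label{thm:A}
Let $R$ be as in {\rm (i)}, {\rm (ii)} or {\rm (iii)}, and let $N=\{j: R_j\text{ is not Gorenstein}\}$. Up to isomorphism, the semidualizing $R$-modules are exactly the tensor products over $R$
\[
C_J=\bigotimes_{j\in J}\bigl(\omega_{R_j}\otimes_{R_j}R\bigr)\qquad (J\subset N),
\]
and these are pairwise non-isomorphic. In particular, $|\SD(R)|=2^{|N|}$.
\end{thm}

In case (i), $j\in N$ means that $\Pi_j$ has maximal chains of different lengths. In case (ii), it means that $G_j$ has maximal cliques of different sizes. The construction of the $C_J$ is that of \cite{SSS1}. What we prove is that there are no others.

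Our second theorem applies to arbitrary normal toric rings.

\begin{thm}[See Theorems~\ref{thm:simple} and \ref{thm:bound}]\label{thm:B}
Let $R$ be the toric ring of a pointed rational cone $K$, and assume that $\Cl(R)\cong\ZZ^r$.
\begin{itemize}
\item[(1)] We have $|\SD(R)|\le 2^r$. If $r\le2$, then $|\SD(R)|$ is a power of $2$.
\item[(2)] If $K$ is the cone over a simple polytope, for instance if $R$ has an isolated singularity, then $R$ has only trivial semidualizing modules.
\end{itemize}
\end{thm}

The bound in (1) is attained for every $r$ (Example~\ref{ex:sharp}). Both theorems also hold for the localization of $R$ at its graded maximal ideal. We do not decide the question for all normal toric rings; for example, Theorem~\ref{thm:A} does not cover non-bipartite edge rings.

\subsection{Organization}

Section~\ref{sec:pre} collects what we need on class groups, semidualizing modules and adjoints. Section~\ref{sec:den} defines the denominator of a divisor class and proves the divisibility property behind both theorems (Theorem~\ref{thm:div}). Section~\ref{sec:bound} proves Theorem~\ref{thm:B}, and Section~\ref{sec:families} proves Theorem~\ref{thm:A}.

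\section{Preliminaries}\label{sec:pre}

\subsection{Toric rings and their class groups}

Our reference for toric rings is \cite{BG}. Let $M$ be a lattice of rank $d$ and let $K\subset M_\RR$ be a pointed rational polyhedral cone of dimension $d$. Its toric ring
\[
R=\kk[K]=\kk[t^m:m\in K\cap M]
\]
is a normal Cohen--Macaulay domain. Let $U(K)$ be the set of primitive generators of the extreme rays of $K$. Let $F_1,\dots,F_n$ be the facets, and let $v_i:M\to\ZZ$ be the primitive linear form that vanishes on $F_i$ and is non-negative on $K$. Two facets are \textit{adjacent} if they meet in codimension $2$.

Put $\dv m=(v_1(m),\dots,v_n(m))$. For $a\in\ZZ^n$, let $R(a)$ be the divisorial fractional ideal spanned by the $t^m$ with $v_i(m)\ge a_i$ for all $i$. Then
\[
\Cl(R)=\ZZ^n/\dv M,\qquad \Hom_R(R(a),R(b))=R(b-a),\qquad \omega_R=R(\one),
\]
where $\one=(1,\dots,1)$. We write $\Cl_\RR(K)=\RR^n/\dv M_\RR$. This space is zero when $K$ is simplicial.

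A face $F$ is regarded as a cone with lattice $M_F=M\cap\RR F$, and $K/F$ denotes the image of $K$ in $(M/M_F)_\RR$. For $u\in U(K)$, we also write $u$ for the ray it spans. The facets of $K/F$ correspond to the $F_i$ containing $F$. Thus $a\mapsto a^F=(a_i)_{F_i\supset F}$ induces a linear map $\Cl_\RR(K)\to\Cl_\RR(K/F)$.

\subsection{Semidualizing modules}

We use the following known results.

\begin{prop}\label{prop:known}
Let $R=\kk[K]$ and let $C$ be a semidualizing $R$-module.
\begin{itemize}
\item[(1)] {\rm (\cite[Proposition 3.4]{SW})} $C$ is reflexive of rank $1$. Hence $C\cong R(a)$ for some $a$.
\item[(2)] {\rm (\cite{Chr}; see \cite[Fact 2.3]{SSS1})} The module $C^\dagger=\Hom_R(C,\omega_R)$ is semidualizing, the evaluation map $C\otimes_RC^\dagger\to\omega_R$ is bijective, and $\Tor_i^R(C,C^\dagger)=0$ for $i>0$.
\end{itemize}
\end{prop}

\begin{prop}[{\cite[Section 2.2]{SSS1}}]\label{prop:glue}
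Let $R_1,\dots,R_l$ be standard graded normal toric rings, let $T=R_1\otimes_\kk\dots\otimes_\kk R_l$, and let $R$ be the quotient of $T$ by a homogeneous regular sequence. Then
\[
\SD(R_1)\times\dots\times\SD(R_l)\to\SD(R),\qquad (C_j)_j\mapsto (C_1\otimes_\kk\dots\otimes_\kk C_l)\otimes_TR
\]
is well defined and injective.
\end{prop}

Let $\mathfrak m$ be the graded maximal ideal of $R=\kk[K]$. We have $\Cl(R)\cong\Cl(R_{\mathfrak m})$ (\cite[Section 10]{Fos}), and a graded module is semidualizing if and only if its localization at $\mathfrak m$ is. Since Proposition~\ref{prop:known} (1) holds over any normal domain, $\SD(R)\to\SD(R_{\mathfrak m})$ is bijective.

Inverting the monomials of a face $F$ turns $R$ into a Laurent polynomial ring over $\kk[K/F]$. It turns $R(a)$ into the extension of $\kk[K/F](a^F)$. Localization and faithfully flat descent therefore give
\begin{equation}\label{eq:loc}
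R(a)\text{ is semidualizing}\ \Longrightarrow\ \kk[K/F](a^F)\text{ is semidualizing}.
\end{equation}

\subsection{Adjoint polynomials}

Let $S_K=\Sym(M_\RR)$, the ring of real polynomial functions on the dual space of $M_\RR$. For $\xi$ in the interior of the dual cone, put
\[
L_K(\xi)=\int_Ke^{-\langle x,\xi\rangle}\,dx,
\]
where the measure is normalized by $M$. For any triangulation of $K$ into rational simplicial cones $\Delta$, each given by $d$ lattice vectors, we have
\begin{equation}\label{eq:tri}
L_K=\sum_\Delta\frac{|\det\Delta|}{\prod_{u\in\Delta}u}.
\end{equation}
There is a triangulation that uses only $U(K)$. Hence
\[
A_K=L_K\prod_{u\in U(K)}u
\]
is a non-zero homogeneous polynomial of degree $|U(K)|-d$, called the \textit{adjoint} of $K$. Up to a scalar it does not depend on the lattice. We always consider divisors of $A_K$ up to non-zero scalars.

Let $F$ be a face. A splitting $M\cong M_F\oplus M/M_F$ gives $S_K\cong S_F\otimes S_{K/F}$. Let $\deg_F$ be the degree in the variables of $S_{K/F}$, and let $\ini_F$ denote the part of highest such degree. Neither depends on the splitting, and both extend to rational functions.

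\begin{lem}\label{lem:face}
Let $F$ be a face of $K$.
\begin{itemize}
\item[(1)] We have $\ini_FL_K=L_FL_{K/F}$ and $\deg_FA_K=|U(K)\setminus F|-\codim F$.
\item[(2)] For each divisor $P$ of $A_K$ there is a unique divisor $P_F$ of $A_F$ such that $\ini_FP\in P_F\cdot S_{K/F}$. If $A_K=PP'$, then $A_F=P_FP'_F$. If $P\in S_F$, then $P_F=P$.
\item[(3)] For a face $F'\subset F$ we have $(P_F)_{F'}=P_{F'}$.
\item[(4)] For $u\in U(K)$ we have $(uL_K)|_{u=0}=L_{K/u}$.
\end{itemize}
\end{lem}
\begin{proof}
Fix a triangulation that uses only $U(K)$.

(1) Each $\Delta$ has at least $\codim F$ generators outside $F$. Equality holds exactly when $\Delta'=\Delta\cap F$ is a maximal cone of the induced triangulation of $F$. For a fixed $\Delta'$, the images of the cones $\Delta\supset\Delta'$ triangulate $K/F$, and $|\det\Delta|=|\det\Delta'|\,|\det(\Delta/\Delta')|$. So the terms of highest degree in \eqref{eq:tri} add up to $L_FL_{K/F}\neq0$. The degree formula follows.

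(2) By (1), $\ini_FA_K\in A_F\cdot S_{K/F}$. The claims follow from unique factorization, because $\ini_F$ is multiplicative.

(3) Choose a basis of $M_\RR$ consisting of three groups of variables $x,y,z$, such that $x$ spans $\RR F'$ and $x,y$ span $\RR F$. The degree formula, applied to $F\subset K$, $F'\subset F$ and $F'\subset K$, gives $\deg_{F'}(\ini_FA_K)=\deg_{F'}A_K$. Every polynomial satisfies $\deg_{F'}(\ini_FP)\le\deg_{F'}P$, so equality holds for each divisor $P$ of $A_K$. Thus some monomials of $P$ maximize both degrees, and their sum is
\[
\ini_{F'}(\ini_FP)=\ini_F(\ini_{F'}P).
\]
The two sides are $(P_F)_{F'}$ and $P_{F'}$, each multiplied by a polynomial in $y,z$.

(4) Only the cones containing $u$ contribute, and their images triangulate $K/u$.
\end{proof}

We call a cone a \textit{square}, a \textit{prism} or a \textit{cube} if it is linearly isomorphic to the cone over $[0,1]^2$, over the product of a triangle and $[0,1]$, or over $[0,1]^3$, respectively.

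\begin{lem}\label{lem:small}
The adjoints of a square, a prism and a cube are irreducible.
\end{lem}
\begin{proof}
Let $L(s)$ be the function $L_K$ of the cone over a polytope, where $s$ is the variable dual to the height. Multiplying the polytope by $[-1,1]$ replaces $L(s)$ by $(L(s-y)-L(s+y))/y$, where $y$ is a new variable.

Up to scalars, this gives $s$ for the square. For the prism with rays $b_j\pm y$ $(j=1,2,3)$ it gives $y^2+b_1b_2+b_1b_3+b_2b_3$, a quadratic form of rank $4$. For the cube with rays $s\pm y_1\pm y_2\pm y_3$ it gives
\[
A=3s^4-2s^2\sum_iy_i^2+2\sum_{i<j}y_i^2y_j^2-\sum_iy_i^4 .
\]
As a quadratic in $s^2$, this has discriminant $16(\sum_i y_i^4-\sum_{i<j}y_i^2y_j^2)$, which is not a square even for $y_3=0$. So $A$ is irreducible in $\RR[s^2,y_1,y_2,y_3]$. If $A$ had a non-constant factor $f$ of degree at most $2$, then $A$ would divide $f(s)f(-s)$ and hence be proportional to it. This is impossible, since $A|_{s=0}$ is a scalar times the product of the four distinct forms $y_1\pm y_2\pm y_3$.
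\end{proof}

\section{Denominators of divisor classes}\label{sec:den}

In this section we represent divisor classes by rational functions. We then show that the denominators of $C$ and $C^\dagger$ must divide the adjoint simultaneously.

\subsection{The denominator}

For $a\in\RR^n$, put
\[
L_a=\sum_{i=1}^na_iL_{F_i},\qquad w_a=L_a/L_K .
\]
The function $w_a$ is homogeneous of degree $1$. By \eqref{eq:tri}, $A_Kw_a=L_a\prod_{u\in U(K)}u$ is a polynomial.

\begin{defi}
Let $\delta(a)$ be the denominator of $w_a$ in lowest terms. It is a divisor of $A_K$.
\end{defi}

\begin{lem}\label{lem:den}
For $m\in M_\RR$, we have $w_a=m$ if and only if $a=\dv m$. Hence $\delta(a)$ depends only on the class of $a$ in $\Cl_\RR(K)$, and it is constant exactly when this class is zero.
\end{lem}
\begin{proof}
The divergence theorem, applied to the vector field $e^{-\langle x,\xi\rangle}m$, gives $L_{\dv m}=mL_K$. By \eqref{eq:tri}, as $\lambda\to\infty$ the function $L_{F_j}(\xi+\lambda v_i)$ tends to $0$ for $j\ne i$, while it is constant for $j=i$. So the $L_{F_i}$ are linearly independent, and $a\mapsto w_a$ is injective. Finally, if $w_a$ is a polynomial, then it is a linear form.
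\end{proof}

\subsection{A divisibility theorem}

\begin{thm}\label{thm:div}
If $R(a)$ is a semidualizing module over $R=\kk[K]$, then $\delta(a)\,\delta(\one-a)$ divides $A_K$.
\end{thm}
\begin{proof}
Put $b=\one-a$, and let $H_c$ be the $M$-graded Hilbert series of $R(c)$. The minimal graded free resolution of $R(a)$ is finite in each degree. Let $p$ be the alternating generating series of its Betti numbers, so that $H_a=pH_0$. By Proposition~\ref{prop:known} (2), tensoring this resolution with $R(b)$ gives a resolution of $R(\one)$. Thus $H_\one=pH_b$, and
\begin{equation}\label{eq:hilb}
H_aH_b=H_0H_\one .
\end{equation}

Substitute $t^m=e^{-\varepsilon\langle m,\xi\rangle}$, with $\varepsilon>0$ and $\xi$ in the interior of the dual cone. Each $H_c$ is a Laurent polynomial divided by $\prod_{u\in U(K)}(1-t^u)$. So all coefficients of its Laurent expansion in $\varepsilon$ lie in
\[
E=\Bigl(\prod_{u\in U(K)}u\Bigr)^{-1}S_K .
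\]
Riemann sums show that $\varepsilon^dH_0\to L_K$ as $\varepsilon\to0$.

Let $e_i$ be the $i$th unit vector. The exponents of the monomials of $R(c)/R(c+e_i)$ form a set that contains a lattice translate of $F_i\cap M$ and is contained in another. Therefore $\varepsilon^{d-1}(H_c-H_{c+e_i})\to L_{F_i}$. Passing from $0$ to $c$ in unit steps, we obtain
\begin{equation}\label{eq:exp}
\varepsilon^dH_c=L_K+\varepsilon(h-L_c)+\varepsilon^2g_c+O(\varepsilon^3),
\end{equation}
where $h,g_c\in E$ and $h$ does not depend on $c$.

Now compare the coefficients of $\varepsilon^{2-2d}$ in \eqref{eq:hilb}:
\[
L_K(g_a+g_b)+(h-L_a)(h-L_b)=L_K(g_0+g_\one)+h(h-L_a-L_b).
\]
The terms involving $h$ cancel, so $L_aL_b/L_K\in E$. Equivalently, $A_Kw_aw_b$ is a polynomial.

Let $f$ be an irreducible polynomial. If $f$ divides both $\delta(a)$ and $\delta(b)$, then it divides neither numerator. Its multiplicity in $\delta(a)\delta(b)$ is then at most its multiplicity in $A_K$. If $f$ divides only one of them, the same conclusion holds because $\delta(a)$ and $\delta(b)$ each divide $A_K$.
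\end{proof}

\subsection{Restriction to a facet}

Let $d\ge2$ and $F=F_i$. The facets of $F$ are the cones $F\cap F_j$ with $F_j$ adjacent to $F$, and each arises from a unique $j$. Define $c_j>0$ by $v_i(M_{F_j})=c_j\ZZ$. For $a\in\RR^n$ with $a_i=0$, let $a|_F$ be the vector whose entry at $F\cap F_j$ is $a_j/c_j$.

\begin{lem}\label{lem:res}
This rule induces a linear map $\Cl_\RR(K)\to\Cl_\RR(F)$ with the following properties.
\begin{itemize}
\item[(1)] If $\delta(a)$ divides a divisor $P$ of $A_K$, then $\delta(a|_F)$ divides $P_F$.
\item[(2)] The class of $a\in\RR^n$ maps to zero if and only if there is $m\in M_\RR$ such that $a_j=v_j(m)$ for $j=i$ and for all $F_j$ adjacent to $F$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\lambda\to\infty$. By Lemma~\ref{lem:face} (1), $\lambda L_K(\xi+\lambda v_i)\to L_F(\xi)$. Likewise $\lambda L_{F_j}(\xi+\lambda v_i)\to L_{F\cap F_j}(\xi)/c_j$ if $F_j$ is adjacent to $F$. For the other $j\neq i$, the limit is $0$ by \eqref{eq:tri}. Hence, when $a_i=0$,
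\begin{equation}\label{eq:limit}
w_a(\xi+\lambda v_i)\longrightarrow w_{a|_F}(\xi).
\end{equation}

Every class has a representative with $a_i=0$, unique up to $\dv m$ with $m\in\RR F$. By \eqref{eq:limit} and Lemma~\ref{lem:den}, $(\dv m)|_F$ is the divisor of $m$ on $F$. So the map is well defined, and (2) follows.

For (1), $Pw_a$ is a polynomial, and $P(\xi+\lambda v_i)$ has leading term $\lambda^kP_F(\xi)$ for some $k$. By \eqref{eq:limit}, $P_Fw_{a|_F}$ is the coefficient of $\lambda^k$ in $(Pw_a)(\xi+\lambda v_i)$. It is therefore a polynomial.
\end{proof}

If $v_j$ takes the value $1$ on $M_F$, then $(v_i,v_j):M\to\ZZ^2$ is surjective and $c_j=1$. In particular, all $c_j$ equal $1$ when the facet forms take only the values $0$ and $1$ on $U(K)$.

\section{Bounds in terms of the class group}\label{sec:bound}

We first treat cones over simple polytopes. The case of polygons then yields a bound for all cones.

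\subsection{Simple polytopes}

The next proof uses the known vanishing of the adjoint along non-faces (cf.\ \cite{KSS}), which we derive in the form needed.

\begin{lem}\label{lem:simple}
Let $K$ be the cone over a simple polytope, with $d\ge3$. If $\delta(a)\delta(b)$ divides $A_K$, then $a$ or $b$ is zero in $\Cl_\RR(K)$.
\end{lem}
\begin{proof}
Let $\nu=|U(K)|$ and suppose that $e=\deg\delta(a)>0$. We claim that $e\ge\nu/2-1$. Write $w_a=B/\delta(a)$, where $\deg B=e+1$.

Let $u\in U(K)$. The cone $K/u$ is simplicial and is spanned by the images of the neighbours of $u$. By Lemma~\ref{lem:face} (4), $A_K|_{u=0}$ is a non-zero scalar times the product of the non-neighbours $u'\neq u$. These linear forms are pairwise non-proportional modulo $u$, because any three extreme rays are linearly independent. Hence $\delta(a)|_{u=0}$ is a product of $e$ distinct ones.

Applying Lemma~\ref{lem:face} (4) also to the facets containing $u$, we get $w_a|_{u=0}=w_{a^u}$. This is a polynomial, since $\Cl_\RR(K/u)=0$. So $\delta(a)|_{u=0}$ divides $B|_{u=0}$.

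It follows that the ideal $(B,\delta(a))$ lies in at least $\nu e/2$ distinct primes $(u,u')$ of height $2$. As $B$ and $\delta(a)$ are coprime, B\'ezout's theorem gives $\nu e/2\le e(e+1)$. This proves the claim.

If both classes were non-zero, we would obtain $\nu-d=\deg A_K\ge\nu-2$, contrary to $d\geq 3$.
\end{proof}

\begin{thm}\label{thm:simple}
Let $K$ be the cone over a simple polytope and let $C$ be a semidualizing $\kk[K]$-module. Then the class of $C$ or of $C^\dagger$ is torsion. If $\Cl(\kk[K])$ is torsionfree, then $C$ is trivial.
\end{thm}
\begin{proof}
For $d\le2$ the cone is simplicial, so every class is torsion. For $d\geq3$, combine Theorem~\ref{thm:div} with Lemma~\ref{lem:simple}.
\end{proof}

\subsection{Arbitrary cones}

A \textit{polygon test} is a linear map $\varphi:\Cl_\RR(K)\to\Cl_\RR(K')$ with $\dim K'=3$, obtained by passing to some $K/F$ and then restricting successively to facets.

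\begin{lem}\label{lem:detect}
Every non-zero class in $\Cl_\RR(K)$ has non-zero image under some polygon test.
\end{lem}
\begin{proof}
Let $a$ represent the class. Choose a maximal face $F$ for which the class of $a^F$ is non-zero, and replace $K$ by $K/F$. Then $d\ge3$, and $a$ has the following property:
\begin{itemize}
\item[$(*)$] for each $u\in U(K)$ there is $m_u\in M_\RR$ with $a_j=v_j(m_u)$ whenever $u\in F_j$.
\end{itemize}
Property $(*)$ passes to the restriction to any facet, as one sees by using the representative $a-\dv m_u$. So it suffices to show that, if $d\ge4$, some such restriction is non-zero.

Suppose that they all vanish. For each $F_i$, choose $m_i$ as in Lemma~\ref{lem:res} (2). Let $u\in U(F_i)$. Then $m_i-m_u$ is annihilated by $v_i$ and by the forms defining those facets of $F_i$ that contain $u$. Hence $m_i-m_u\in\RR u$.

If $F_i$ and $F_j$ are adjacent, it follows that $m_i-m_j\in\RR u$ for every $u\in U(F_i\cap F_j)$. Since $\dim(F_i\cap F_j)=d-2\ge2$, we get $m_i=m_j$. The adjacency graph of the facets is connected, so all $m_i$ coincide and $a=\dv m_1$. This is a contradiction.
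\end{proof}

\begin{thm}\label{thm:bound}
Let $R=\kk[K]$ and let $r$ be the rank of $\Cl(R)$. The image of $\SD(R)$ in $\Cl_\RR(K)$ has at most $2^r$ elements. If $\Cl(R)\cong\ZZ^r$ with $r\le2$, then $|\SD(R)|\in\{1,2,4\}$.
\end{thm}
\begin{proof}
Let $R(a)$ be semidualizing and let $\varphi:\Cl_\RR(K)\to\Cl_\RR(K')$ be a polygon test. By \eqref{eq:loc}, Theorem~\ref{thm:div} and Lemma~\ref{lem:res} (1), the product $\delta(\varphi(a))\,\delta(\varphi(\one-a))$ divides $A_{K'}$. Polygons are simple, so Lemma~\ref{lem:simple} gives
\begin{equation}\label{eq:two}
\varphi(a)\in\{0,\varphi(\one)\}.
\end{equation}
By Lemma~\ref{lem:detect}, we can choose at most $r$ polygon tests whose kernels intersect in zero. This proves the bound.

Now assume that $\Cl(R)$ is torsionfree. If the involution $C\mapsto C^\dagger$ fixes $R(a)$, then $2\varphi(a)=\varphi(\one)$ for all $\varphi$. By \eqref{eq:two}, this forces $\varphi(\one)=0$ for all $\varphi$, and hence $|\SD(R)|=1$. Otherwise $|\SD(R)|$ is even. Together with the bound, this proves the last assertion.
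\end{proof}

\section{Semidualizing modules of the three families}\label{sec:families}

All rings in this section are normal, and their class groups are torsionfree by \cite{HHN} and \cite[Theorem 1.1]{HM}. In each case we write $R$ as the tensor product of its pieces modulo a regular sequence of linear forms. By Proposition~\ref{prop:glue}, the modules $C_J$ of Theorem~\ref{thm:A} are then semidualizing and pairwise non-isomorphic. It remains to prove that $|\SD(R)|\le2^{|N|}$.

The first two families are handled by a common criterion. A \textit{square test} is a map $\theta:\Cl_\RR(K)\to\Cl_\RR(F)\cong\RR$ obtained by restricting successively to facets until a square face $F$ is reached. Two square faces are \textit{linked} if they are joined by a sequence of square faces in which consecutive members lie in a common prism face or cube face.

\begin{lem}\label{lem:count}
Assume that $\Cl(\kk[K])$ is torsionfree. Let $\Theta_1,\dots,\Theta_l$ be sets of square tests and let $N\subset\{1,\dots,l\}$. Suppose that
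\begin{itemize}
\item[(a)] no non-zero class is annihilated by all these tests;
\item[(b)] for each $j$, the squares of the tests in $\Theta_j$ are linked to one another;
\item[(c)] $\theta(\one)=0$ for all $\theta\in\Theta_j$ with $j\notin N$.
\end{itemize}
Then $|\SD(\kk[K])|\le2^{|N|}$.
\end{lem}
\begin{proof}
Let $R(a)$ be semidualizing. By Theorem~\ref{thm:div}, we can write $A_K=PP'$ with $\delta(a)\mid P$ and $\delta(\one-a)\mid P'$. If a face $F$ is a square, a prism or a cube, then exactly one of $P_F$ and $P'_F$ is constant, by Lemma~\ref{lem:small}. By Lemma~\ref{lem:face} (3), it is the same one for linked squares.

Lemmas~\ref{lem:res} (1) and \ref{lem:den} now leave two alternatives for each $j$. Either $\theta(a)=0$ for all $\theta\in\Theta_j$, or $\theta(a)=\theta(\one)$ for all $\theta\in\Theta_j$. By (c), the alternatives coincide for $j\notin N$. By (a), the alternatives that hold for $j\in N$ determine the class of $a$.
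\end{proof}

\subsection{Hibi rings}

Let $\Pi$ be a finite poset and let $\widehat\Pi=\Pi\sqcup\{\hat0,\hat1\}$. Its Hibi ring is $\kk[\Pi]=\kk[K]$, where $K$ is the cone of order-reversing functions $f:\widehat\Pi\to\RR$ with $f(\hat1)=0$. The rays correspond to the poset ideals of $\Pi$. The facet forms are $f(x)-f(y)$ for the covering relations $x\lessdot y$ of $\widehat\Pi$ (\cite{St}), and they take only the values $0$ and $1$ on $U(K)$. The ring is defined by the relations $X_IX_{I'}=X_{I\cap I'}X_{I\cup I'}$. It is Gorenstein exactly when $\Pi$ is \textit{pure}, that is, when all maximal chains have the same length (\cite{H}).

\begin{thm}\label{thm:hibi}
Theorem~\ref{thm:A} holds for Hibi rings. Thus $|\SD(\kk[\Pi])|=2^s$, where $s$ is the number of non-pure summands $\Pi_j$.
\end{thm}
\begin{proof}
By the defining relations, $\kk[\Pi]$ is obtained from $\bigotimes_j\kk[\Pi_j]$ by identifying the variable of the ideal $\Pi_j$ with that of the empty ideal of $\Pi_{j+1}$, for $j<l$. These $l-1$ linear forms lower the dimension of a Cohen--Macaulay ring by $l-1$, so they form a regular sequence. We obtain the upper bound from Lemma~\ref{lem:count}.

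\medskip
\noindent\underline{The tests}:
A vector $a$ is a function on the covering relations of $\widehat\Pi$. For a maximal chain $Q$ of $\widehat\Pi$, let $a(Q)$ be the sum of $a$ along $Q$. The class of $a$ is zero if and only if $a(Q)$ is independent of $Q$. Indeed, in that case $a=\dv f$, where $f(x)$ is the sum of $a$ along any saturated chain from $x$ to $\hat1$; the converse is clear.

Fix a linear extension $\pi$ of $\widehat\Pi$. For $x\in\Pi$, let $x^-$ be its last lower cover in $\pi$, and let $x^+$ be its first upper cover. Iterating these operations downwards and upwards from $x$ gives a maximal chain $Q_x(\pi)$.

Suppose that $p,q$ are incomparable and that $q$ immediately follows $p$ in $\pi$. Delete the elements $x\in\Pi$ before $p$, from first to last, by imposing $f(x)=f(\hat0)$. Then delete those after $q$, from last to first, by imposing $f(x)=0$. Each step passes to a facet, which is the cone of the remaining poset. The last face is the square belonging to $\{p,q\}$.

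An element $x$ becomes minimal when $x^-$ is deleted, unless it was minimal from the start. Its facet $f(x)=f(\hat0)$ is therefore inherited from $x^-\lessdot x$. Dually, the facet $f(x)=0$ of a maximal element is inherited from $x\lessdot x^+$. The covering relations used in the deletions form a forest, so we may choose the representative $a$ to vanish on them. The resulting square test is thus
\[
\theta(a)=a(Q_p(\pi))-a(Q_q(\pi)).
\]
Let $\Theta_j$ consist of these tests with $p,q\in\Pi_j$, for all $\pi$.

\medskip
\noindent\underline{Condition (a)}:
Suppose that all tests annihilate $a$. If $p,q\in\Pi$ are consecutive in $\pi$ and comparable, then $q=p^+$ and $p=q^-$, so $Q_p(\pi)=Q_q(\pi)$. Hence $a(Q_x(\pi))$ does not depend on $x$. Interchanging consecutive incomparable elements $p,q$ leaves $Q_p(\pi)$ unchanged. Such interchanges connect all linear extensions, so the value does not depend on $\pi$ either.

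Every maximal chain $\hat0=y_0\lessdot\dots\lessdot y_k\lessdot\hat1$ has the form $Q_x(\pi)$. To see this, choose $\pi$ along which $h(x)=\max\{i:y_i\preceq x\}$ is non-decreasing. Any lower cover $z\ne y_{i-1}$ of $y_i$ has $h(z)<i-1$. So $y_i^-=y_{i-1}$ for all $i$, and the chain is $Q_{y_k}(\pi)$. Therefore the class of $a$ is zero.

\medskip
\noindent\underline{Condition (b)}:
For poset ideals $I\subset I'$, the conditions $f=f(\hat0)$ on $I$ and $f=0$ on $\Pi\setminus I'$ define a face, namely the cone of the poset $I'\setminus I$. Our squares are faces of this kind with $I'\setminus I=\{p,q\}$. Denote them by $F(I;p,q)$.

Let $I_0$ be the set of elements strictly below $p$ or $q$. If $I\neq I_0$, choose $z$ maximal in $I\setminus I_0$. Then $F(I;p,q)$ and $F(I\setminus\{z\};p,q)$ lie in a cube belonging to the antichain $\{p,q,z\}$. By induction, all squares with the same pair $\{p,q\}$ are linked.

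Next, let $p$ be incomparable to two distinct elements $q$ and $q'$. If $q,q'$ are incomparable or one covers the other, then $\{p,q,q'\}$ is convex and so has the form $I'\setminus I$. The corresponding cube or prism contains squares for both $\{p,q\}$ and $\{p,q'\}$. If $q\prec q'$ is not a covering relation, we apply this along a saturated chain from $q$ to $q'$, all of whose elements are incomparable to $p$. Since the $\Pi_j$ are the connected components of the incomparability graph, (b) follows.

\medskip
\noindent\underline{Condition (c)}:
All minimal elements of $\Pi_j$ have the same lower covers, and all maximal ones have the same upper covers. So, for $p,q\in\Pi_j$, the chains $Q_p(\pi)$ and $Q_q(\pi)$ agree outside $\Pi_j$. If $\Pi_j$ is pure, they have the same length, which means that $\theta(\one)=0$.
\end{proof}

\begin{ex}\label{ex:sharp}
Let $\Lambda$ be the disjoint union of a point and a two-element chain. Take the ordinal sum of $r$ copies of $\Lambda$, with a single point inserted between consecutive copies. Its cone has $5r$ facets and dimension $4r$. The Hibi ring therefore has class group $\ZZ^r$, and it has $2^r$ semidualizing modules. So Theorem~\ref{thm:bound} is sharp.
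\end{ex}

\subsection{Stable set rings}

Let $G$ be a perfect graph. Its stable set ring $\kk[\Stab_G]$ is generated by the monomials $t\prod_{i\in W}t_i$, where $W$ runs over the stable sets. It equals $\kk[K]$ for the cone $K\subset\RR^{V(G)}\times\RR$ over the stable set polytope. The facet forms are $x_i$ for $i\in V(G)$, and $x_0-\sum_{i\in Q}x_i$ for the maximal cliques $Q$, where $x_0$ is the height (\cite{Chv}). They take only the values $0$ and $1$ on $U(K)$. The ring is Gorenstein exactly when all maximal cliques have the same size (\cite{OH}).

\begin{thm}\label{thm:stab}
Theorem~\ref{thm:A} holds for stable set rings of perfect graphs. Thus $|\SD(\kk[\Stab_G])|=2^s$, where $s$ is the number of $G_j$ that have maximal cliques of different sizes.
\end{thm}
\begin{proof}
Every stable set lies in one $G_j$, and each $\kk[\Stab_{G_j}]$ is free over $\kk[t]$. The tensor product of these rings over $\kk[t]$ thus embeds in its localization at $t$, which is $\kk[t^{\pm1}][t_i:i\in V(G)]$. The image is $\kk[\Stab_G]$. So this ring is obtained from the tensor product of its pieces over $\kk$ by identifying the copies of $t$, and these identifications form a regular sequence. We again apply Lemma~\ref{lem:count}.

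\medskip
\noindent\underline{The tests}:
Choose representatives that vanish on the facets $x_i=0$. A class is then a function $Q\mapsto a_Q$ on the maximal cliques, taken modulo constants. The class of $\one$ is $Q\mapsto|Q|$.

The facet $x_i=0$ is the cone of $G\setminus i$. A maximal clique $Q'$ of $G\setminus i$ inherits its facet from whichever of $Q'$ and $Q'\cup\{i\}$ is a maximal clique of $G$.

For an ordering $\pi$ of $V(G)$, let $Q(\pi)$ be the maximal clique obtained by scanning $\pi$ and keeping each vertex that is adjacent to all vertices kept so far. Let $p,q$ be non-adjacent and let $\gamma$ be an ordering of the other vertices. Deleting the vertices of $\gamma$ from last to first leads to the square of $\{p,q\}$. The resulting test is
\[
\theta(a)=a_{Q(p,q,\gamma)}-a_{Q(q,p,\gamma)}.
\]
Let $\Theta_j$ consist of these tests with $p,q\in V(G_j)$.

\medskip
\noindent\underline{Condition (a)}:
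Suppose that all tests annihilate $a$. Consider orderings $\pi=(\alpha,p,q,\beta)$ and $\pi'=(\alpha,q,p,\beta)$ with $Q(\pi)\ne Q(\pi')$. Then $p$ and $q$ are non-adjacent, and both are adjacent to all kept vertices of $\alpha$. Let $\gamma$ list the kept vertices of $\alpha$, then $\beta$, and then the other vertices of $\alpha$. We have $Q(\pi)=Q(p,q,\gamma)$ and $Q(\pi')=Q(q,p,\gamma)$.

Hence $a_{Q(\pi)}$ is invariant under adjacent transpositions, so it is independent of $\pi$. Every maximal clique is some $Q(\pi)$. Thus $a$ is constant.

\medskip
\noindent\underline{Conditions (b) and (c)}:
Let $\{p,q\}$ and $\{p,q'\}$ be distinct non-edges. Their squares lie in the face of the subgraph induced on $\{p,q,q'\}$. This face is a prism if $q,q'$ are adjacent, and a cube otherwise. The complement of $G_j$ is connected, so (b) holds.

For $p,q\in V(G_j)$, the cliques $Q(p,q,\gamma)$ and $Q(q,p,\gamma)$ agree outside $G_j$ and meet $G_j$ in maximal cliques. This gives (c).
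\end{proof}

\subsection{Edge rings of bipartite graphs}

Let $G$ be a bipartite graph. Its edge ring $\kk[G]=\kk[t_vt_w:\{v,w\}\in E(G)]$ equals $\kk[K_G]$. Here the cone $K_G$ and its lattice are generated by the vectors $x_v+x_w$ of the edges, and $(x_v)_{v\in V(G)}$ denotes the standard basis of $\RR^{V(G)}$. The toric ideal is generated by the binomials of the induced cycles (see \cite[Chapter 5]{HHO}).

We write $A_G$ and $S_G$ for $A_{K_G}$ and $S_{K_G}$, so that $S_G\subset\RR[x_v:v\in V(G)]$. A connected induced subgraph $H$ gives a face $K_H$, with
\[
S_H=S_G\cap\RR[x_v:v\in V(H)],\qquad \deg A_H=|E(H)|-|V(H)|+1.
\]
Suppose that $G$ and $G\setminus v$ are connected. Then $K_{G\setminus v}$ is a facet, and restricting a divisor of $A_G$ to it amounts to taking the leading coefficient in $x_v$. By Lemma~\ref{lem:face} (1),
\begin{equation}\label{eq:deg}
\deg_{x_v}A_G=\deg_G(v)-1 .
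\end{equation}

An \textit{atom} is a connected bipartite graph with at least three vertices that stays connected when the vertices of any clique are deleted. Even cycles are atoms, and every atom is $2$-connected.

We will use the following observation. Let $H$ be an induced atom in a bipartite graph. Take an induced path whose ends are non-adjacent vertices of $H$ and whose inner vertices lie outside $H$. Then \textit{$H$ and the path together induce an atom}. Indeed, a clique meets the path in consecutive vertices. After its deletion, each remaining vertex of the path is still joined to the rest of $H$, which is connected.

\begin{lem}\label{lem:atom}
The adjoint of an atom is irreducible.
\end{lem}
\begin{proof}
We use induction on the number of vertices of the atom $G$. If $G$ is a cycle, then $A_G$ is linear. Otherwise, let $H$ be a proper induced atom with as many vertices as possible, and put $X=V(G)\setminus V(H)$. Let $Y$ consist of $X$ and all its neighbours, and let $G_Y$ be the subgraph induced on $Y$.

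Since $A_H$ is irreducible, we can write $A_G=PP'$, where $P$ is irreducible and restricts to $A_H$ on $K_H$. We must show that $P'$ is constant. The vertices of $X$ can be deleted one at a time so that the graph stays connected. By Lemma~\ref{lem:face} (3), $A_H$ is thus obtained from $P$ by taking successive leading coefficients. So $\deg_{x_w}P\ge\deg_{x_w}A_H$ for $w\in V(H)$, and \eqref{eq:deg} gives
\[
\deg_{x_w}P'\le\deg_G(w)-\deg_H(w).
\]
Hence $P'$ involves only the variables of $Y$. By Lemma~\ref{lem:face} (2), $P'$ divides $A_W$ for every connected induced subgraph $W$ that contains $Y$.

Since $G$ is an atom, each component of the subgraph induced on $X$ has two non-adjacent neighbours in $H$. Choose a shortest path $y\,p_1\cdots p_k\,y'$ with all $p_i\in X$ and with $y,y'$ distinct non-adjacent vertices of $H$. This path is induced. By the observation above and the choice of $H$, we have $X=\{p_1,\dots,p_k\}$.

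If $k=1$, then $G_Y$ is a star. If $Y=X\cup\{y,y'\}$, then $G_Y$ is a path. In both cases $A_{G_Y}$ is constant, and so is $P'$.

It remains to consider the case where $k\ge2$ and some $z\in V(H)\setminus\{y,y'\}$ is adjacent to some $p_i$. By the minimality of $k$, the vertex $z$ is adjacent to $y$ if $i<k$, and to $y'$ if $i>1$. As $G$ has no triangle, we get $1<i<k$, and $z$ is adjacent to both $y$ and $y'$. A second such vertex $z'$ would be adjacent to $z$ by the minimality of $k$, giving a triangle $yzz'$. Hence $Y=X\cup\{y,y',z\}$.

A shortest path from $y$ to $y'$ in $H\setminus z$ forms, together with $X$, an induced cycle $Z$. This cycle has a vertex outside $Y$. By the observation, applied to $Z$ and the path $y\,z\,y'$, the subgraph $W$ induced on $V(Z)\cup\{z\}$ is an atom. We have $W\neq G$, since otherwise $Z$ would have more vertices than $H$. By induction $A_W$ is irreducible, and by \eqref{eq:deg} it involves every variable of $W$. Its divisor $P'$ omits one of these variables, so $P'$ is constant.
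\end{proof}

\begin{thm}\label{thm:edge}
Theorem~\ref{thm:A} holds for edge rings of bipartite graphs. Thus $|\SD(\kk[G])|=2^s$, where $s$ is the number of non-Gorenstein rings $\kk[G_j]$.
\end{thm}
\begin{proof}
When a graph is split at a vertex or an edge, each induced cycle lies on one side. So $R=\kk[G]$ is obtained from $\bigotimes_j\kk[G_j]$ by one identification of variables for each splitting at an edge. Each identification lowers the dimension by one, so they form a regular sequence. If $u_1,\dots,u_c$ are the vectors of these edges, then the multigraded Hilbert series satisfy
\begin{equation}\label{eq:prod}
H_R=\prod_{i=1}^c(1-t^{u_i})\prod_{j=1}^lH_{R_j}.
\end{equation}

Taking leading terms as in \eqref{eq:exp}, we recover the formula $A_G=\prod_jA_{G_j}$ of \cite{BF}. Each $G_j$ is a single edge or an atom. In the first case $A_{G_j}$ is constant. In the second it is irreducible by Lemma~\ref{lem:atom}, and it involves exactly the variables of $G_j$ by \eqref{eq:deg}. Two of the $G_j$ share at most two vertices, so $A_G$ is squarefree.

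Stanley's reciprocity $H_{\omega_R}(t)=(-1)^{\dim R}H_R(t^{-1})$ (see \cite[Chapter 6]{BG}) and \eqref{eq:prod} show that $H_{\omega_R}/H_R$ is a monomial times $\prod_jH_{\omega_{R_j}}/H_{R_j}$. Compare the first-order terms using \eqref{eq:exp}. We find that $w_\one$ is a linear form plus the sum of the corresponding functions of the cones $K_{G_j}$. For $j\notin N$, that function is linear by Lemma~\ref{lem:den}. Hence $\delta(\one)$ divides $\prod_{j\in N}A_{G_j}$, and so it has at most $2^{|N|}$ divisors.

Let $R(a)$ be semidualizing. Since $A_G$ is squarefree, Theorem~\ref{thm:div} shows that $\delta(a)$ and $\delta(\one-a)$ are coprime. From $w_\one=w_a+w_{\one-a}$ we then get
\[
\delta(\one)=\delta(a)\,\delta(\one-a).
\]
Suppose that $R(a')$ is also semidualizing and that $\delta(a')=\delta(a)$. Then $\delta(\one-a')=\delta(\one-a)$. The denominator of
\[
w_a-w_{a'}=w_{\one-a'}-w_{\one-a}
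\]
divides both $\delta(a)$ and $\delta(\one-a)$, so it is constant. By Lemma~\ref{lem:den} and torsionfreeness, $R(a)\cong R(a')$. Thus $\delta$ embeds $\SD(R)$ in the set of divisors of $\delta(\one)$, and $|\SD(R)|\le2^{|N|}$.
\end{proof}

\end{document}
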